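# Inadmissibility of the empirical distribution function under Kolmogorov–Smirnov loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two admissibility problems, open since the 1980s, for the estimation of a distribution function under supremum loss. When the distribution is continuous, the best invariant estimator is shown to be admissible if and only if the sample size is at most two. For larger samples, an estimator with strictly smaller risk at every continuous distribution is obtained by integrating local improvements over a threshold. When the distribution is unrestricted, the empirical distribution function is shown to be inadmissible for all sufficiently large sample sizes. The same holds in multinomial problems with sufficiently many ordered cells.

## 1. Introduction

The accuracy of an estimated cdf is commonly measured by the Kolmogorov–Smirnov distance $\|d-F\|=\sup_t|d(t)-F(t)|$. This is the distance in the Glivenko–Cantelli theorem and in the usual confidence band. It is therefore natural to ask whether the standard estimators can be uniformly improved when it is the loss.

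Let $X_1,\dots,X_n$ be a random sample from $F$, with empirical cdf $\hat F$. An *estimator* is a jointly measurable function $d(X_1,\dots,X_n;t)$ with values in $[0,1]$ that is nondecreasing and right-continuous in $t$. As is customary in this problem, its limits at $\pm\infty$ need not be 0 and 1. Its risk is $R(F,d)=E\|d-F\|$. It is *admissible* over a class of cdfs if no estimator has risk at most as large throughout the class and smaller somewhere. The loss is convex, so randomized estimators need not be considered.

Admissibility is well understood for quadratic losses. Aggarwal [1] found the best invariant estimators of a continuous cdf under weighted Cramér–von Mises loss. Cohen and Kuo [3] proved that $\hat F$ is admissible over all distributions under weighted integrated squared error. Brown [2] obtained further admissibility results for discrete distributions, and showed that the best invariant estimator of a continuous cdf is inadmissible under Cramér–von Mises loss. Yu [12] proved the analogous result for Anderson–Darling loss when $n\ge3$.

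Less is known for Kolmogorov–Smirnov loss. Dvoretzky, Kiefer and Wolfowitz [4] showed that $\hat F$ is asymptotically minimax. Friedman, Gelman and Phadia [7] characterized the best invariant estimator of a continuous cdf, and Yu and Phadia [14] proved it minimax; see [9] for later work on minimaxity. Brown [2] investigated admissibility, but reached definitive conclusions only for discrete problems with $n=1$. To our knowledge, admissibility for general $n$ has remained undecided, both for the best invariant estimator over continuous distributions and for $\hat F$ over all distributions.

We settle the first question for every $n$ and the second for all large $n$. Our approach resembles the localization used by El Barmi and McKeague [6], following Einmahl and McKeague [5], to test for stochastic ordering. They fix a threshold $x$, observe that the conditional distributions on its two sides cancel, solve the remaining binomial problem in $\phi=F(x)$, and integrate over $x$. For the first question, we apply the last step to risk differences instead of likelihood ratios. The use of a fixed point of the line to break invariance goes back to Brown [2].

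Section 2 describes the approach and states the results. Section 3 works out the smallest sample sizes, Section 4 discusses limitations, and Section 5 contains the proofs.

## 2. Localization approach

### 2.1. Continuous distributions

The estimators that are invariant under increasing transformations have the form $d_c(t)=c_{n\hat F(t)}$, where $0\le c_0\le\dots\le c_n\le1$. Put $U_i=F(X_{(i)})$, $U_0=0$ and $U_{n+1}=1$. For continuous $F$ the loss is

$$L_c=\max_{0\le i\le n}\max\{c_i-U_i,\;U_{i+1}-c_i\},\tag{1}$$

whose law does not depend on $F$. We use the result of [7] that $EL_c$ has a unique minimizer. From now on $c$ denotes this minimizer and $r^*=EL_c$. Uniqueness implies $c_i=1-c_{n-i}$.

Fix a threshold $x$ and a small $\varepsilon>0$, and let $K=n\hat F(x)$. Define the local estimator $d^x$ by making two changes to $d_c$:

- if $1\le K\le n-2$, subtract $\varepsilon$ on $[X_{(K)},x)$;
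- if $2\le K\le n-1$, add $\varepsilon$ on $[x,X_{(K+1)})$.

The risk of $d^x$ depends on $F$ only through $\phi=F(x)$. For $n\ge3$ we show that it is less than $r^*$ whenever $0<\phi<1$. A single threshold gives no improvement when $\phi$ is 0 or 1, so we integrate with respect to the standard normal cdf $\Phi$:

$$d^*(t)=\int d^x(t)\,d\Phi(x).$$

**Theorem 1.** *The best invariant estimator is admissible over the continuous cdfs if and only if $n\le2$. For each $n\ge3$ and all sufficiently small $\varepsilon$, $R(F,d^*)<r^*$ for every continuous $F$.*

**Remark 1.** Since $d_c$ is minimax [14], so is $d^*$. The case $n=1$ is elementary and is included for completeness.

### 2.2. Arbitrary distributions

Over continuous cdfs, $\hat F$ is trivially inadmissible because it is not best invariant. Allowing atoms changes the problem. For instance, $\hat F$ has zero risk at every point mass, and it has a positive chance of zero loss whenever all the masses are multiples of $1/n$.

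**Theorem 2.** *There are a finite set $\mathcal Z\subset\mathbb R$ and an integer $n_0$ with the following property. For every $n\ge n_0$ there is an estimator $d$ such that*

$$R(F,d)\le R(F,\hat F)\qquad\text{for every cdf }F,$$

*with strict inequality whenever $F$ has an atom at each point of $\mathcal Z$.*

**Remark 2.** After relabeling, the theorem shows that the multinomial maximum likelihood estimator is inadmissible under this loss if there are at least $|\mathcal Z|$ ordered cells and $n\ge n_0$. If $F$ is known to be supported in a compact interval, $d$ can be taken to be a proper cdf: set it equal to 0 to the left of the interval and to 1 from the right endpoint on.

The proof again isolates the count at one threshold. We hold the configuration on either side fixed and sum the local risk comparisons over that count. The following informal account may help in reading it.

If $\hat F$ could not be improved, it would be a Bayes rule in a limiting sense. Consider samples with a few observations on the far left, followed by a heavily repeated value. Optimality just beyond that value forces the posterior mean of the far-left mass to follow the far-left count, up to a bounded error. Its posterior tail is then at least exponential.

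Now place $m$ further atoms on the far right. Raising the estimate on the far left is harmful only if all $m$ of these atoms are estimated almost exactly. That has probability $e^{-\Omega(m\log m)}$, while raising is helpful with probability $e^{-O(m)}$. For large $m$ the two optimality requirements are incompatible.

## 3. Small-sample examples

For $n=1$, $L_c=\max\{c_0,\max(U_1,1-U_1)-c_0\}$, so $c=(3/8,5/8)$.

For $n=2$ we have $c=(c_0,1/2,1-c_0)$. The pair $(u,v)=(U_1,1-U_2)$ is uniform on the triangle $u,v>0$, $u+v<1$, and

$$L_c=\max\{c_0,\;u-c_0,\;v-c_0,\;1/2-u,\;1/2-v\}.$$

For $1/4\le c_0\le1/2$, the derivative of the risk with respect to $c_0$ is

$$2\{(3c_0-\tfrac12)^2-\tfrac12(4c_0-1)^2\}-6(\tfrac12-c_0)^2=-4c_0^2+8c_0-2 .$$

Hence $c_0=1-1/\sqrt2$.

We now show that localization cannot help when $n=2$. Condition on one observation falling on each side of $x$, so that $U_1$ and $U_2$ are uniform on $(0,\phi)$ and $(\phi,1)$. Allow arbitrary levels $g_0,\dots,g_3$ on the four intervals cut out by $X_{(1)}<x<X_{(2)}$. The loss is

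$$\max\{g_0,\,U_1-g_0,\,g_1-U_1,\,\phi-g_1,\,g_2-\phi,\,U_2-g_2,\,g_3-U_2,\,1-g_3\}.$$

Write $g=(c_0,\frac12,\frac12,1-c_0)+e$, and suppose that its conditional risk is at most that of $d_c$ for all $\phi\in(0,1)$. By continuity this also holds at $\phi=0$ and $\phi=1$. By convexity, the derivatives in the direction $e$ at $\phi=0,1,\frac12$ are nonpositive. With $q=\frac12-c_0$ and $\tau=4c_0^2$, these conditions are

$$\begin{aligned}(1-q)\max(e_1,e_2)+qe_3&\le0,\\ (1-q)\max(-e_1,-e_2)-qe_0&\le0,\\ \tau\max(e_0,-e_3)+\tfrac12(1-\tau)(e_1-e_2)&\le0.\end{aligned}\tag{2}$$

The first two give $(1-q)|e_1-e_2|\le q(e_0-e_3)$. The third gives $\tau(e_0-e_3)\le(1-\tau)|e_1-e_2|$. Since $\tau\approx0.343$ exceeds $q\approx0.207$, we get $e_0=e_3$ and $e_1=e_2$. Substitution in (2) then gives $e=0$.

## 4. Discussion

The improvements established here are very small, and we do not propose the new estimators for practical use. What they show is that the admissibility of $\hat F$ under quadratic loss does not carry over to the supremum norm.

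Theorem 2 leaves two points open. Its proof uses a separation argument and gives no numerical value for $n_0$, so the smallest sample size at which $\hat F$ is inadmissible is unknown. Also, the improved estimator may put a small mass at $\pm\infty$. We have not shown that this can be avoided when the support is unrestricted.

## 5. Proofs

### Proof of Theorem 1 for $n\ge3$

We first show that

$$c_0<c_1<\dots<c_n,\qquad c_i-c_{i-1}\le2c_0\quad(1\le i\le n).\tag{3}$$

If $c_0\ge1/2$, then all the $c_i$ equal $1/2$. Lowering $c_0$ and raising $c_n$ by a small $\eta$ would then reduce the risk by $\eta-O(\eta^2)$. So $c_0<1/2$.

Suppose that $c_i=\dots=c_j$ is a maximal run with $i<j$. By symmetry we may take its value to be at least $1/2$, so that $i\ge1$. Lowering $c_i$ by $\eta$ can increase (1) only if $U_{i+2}-U_{i+1}<\eta$, and so costs $O(\eta^2)$. On the other hand, let $U_1,\dots,U_i$ be near 0 and $U_{i+1},\dots,U_n$ near 1, with $U_i<1-U_n$. Then $c_i-U_i$ is the only maximal term in (1). The gain is thus of order $\eta$, a contradiction.

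Finally, if $c_i-c_{i-1}>2c_0$, then $L_c\ge(c_i-c_{i-1})/2>c_0$ always. Raising $c_0$ slightly never increases the loss, and it reduces the loss when $U_1$ is near 1. This proves (3). In particular, $d^x$ is an estimator for small $\varepsilon$.

Let $a,b\in\{0,\varepsilon\}$ be the amounts subtracted and added in forming $d^x$. Its loss is obtained from (1) by replacing the two terms with $i=K$ by

$$c_K-a-U_K,\qquad \phi-c_K+a,\qquad c_K+b-\phi,\qquad U_{K+1}-c_K-b .$$

By reflection we may assume $0<\phi\le1/2$. The loss increases by at most $\varepsilon$, and only on one of two events.

- The first is that $K\ge2$ and $\phi-U_K<\varepsilon$. Its probability is at most $n^2\phi\min(\varepsilon,\phi)$.
- The second is that $K\ge1$, $U_{K+1}-\phi<\varepsilon$ and $\phi>c_K-\varepsilon$. Its probability is at most $n\varepsilon$, and it is empty if $\phi,\varepsilon<c_1/2$.

The expected increase is therefore at most $C_n\varepsilon\phi\min(\varepsilon,\phi)$.

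To bound the decrease, put $\phi_0=1/2$ if $n=3$ and $\phi_0=c_1$ if $n\ge4$. Then $\phi_0<\min(1,2c_1)$. For $n=3$ this holds because (3) gives $1-2c_1=c_2-c_1<2c_1$.

Suppose $\phi\le\phi_0$. Take $U_2<\dots<U_n$ in a small fixed open set, with $U_2>\phi_0$ and each $U_i$ just below $\min(1,c_{i-1}+c_1)$. By (3), there is an $\eta>0$ such that every term of (1) other than $c_1-U_1$ is below $c_1-3\eta$ when $U_1<\eta$. If $U_1<\min(\eta,\phi/2)$ and $\varepsilon<\eta$, then $K=1$ and the loss falls by at least $\min(\varepsilon,\phi/2)$. This event has probability at least a constant times $\phi$.

Suppose instead that $n\ge4$ and $\phi_0<\phi\le1/2$. Take $U_1,U_2$ near 0 and $U_3,\dots,U_n$ near 1. Then $K=2$ and $a=b=\varepsilon$. The larger of the two terms of (1) with $i=2$ exceeds all terms with $i\neq2$ by a fixed margin. The loss therefore falls by $\varepsilon$ on an event whose probability is bounded below.

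In both cases the expected decrease is at least $\delta_n\phi\min(\varepsilon,\phi)$, where $\delta_n>0$. For small $\varepsilon$ it follows that $R(F,d^x)<r^*$ if $0<F(x)<1$, and the risks are equal otherwise. Convexity gives

$$R(F,d^*)\le\int R(F,d^x)\,d\Phi(x)<r^*,$$

because $\{x:0<F(x)<1\}$ is a nonempty open interval. ∎

### Proof of Theorem 1 for $n\le2$

We first reduce to rules with finitely many levels. Approximating an arbitrary estimator by an invariant one is the idea behind the minimaxity proofs in [13, 14].

Suppose $d$ dominates $d_c$, with strict inequality at $F_0$. By convexity we may take $d$ symmetric in the observations. Transform the line to $(0,1)$ by $(F_0+\Phi)/2$. By right-continuity, $d\ne d_c$ on a set of $(x_1,\dots,x_n,t)$ of positive Lebesgue measure. Choose a Lebesgue point of $d$ in this set with distinct coordinates. Surround its coordinates by $n+1$ small disjoint intervals, called cells.

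The *type* of a tuple $(x_1,\dots,x_n,t)$ with distinct coordinates records the cells containing the coordinates and their relative order. Given $M$ and $\eta$, we can select $M$ points in each cell so that:

- every tuple of distinct selected points is a Lebesgue point of $d$;
- on such tuples, $d$ is within $\eta$ of a number $g$ depending only on the type;
- for the type of the chosen Lebesgue point, $g$ is the value of $d$ at that point.

To do so, draw a large fixed number of uniform points from each cell, the cells being sufficiently small. Then apply the product Ramsey theorem [8] to the rounded values of $d$.

Give the cells masses $p=(p_1,\dots,p_{n+1})$, divided equally among their selected points, and spread each point uniformly over a short interval. Let these intervals shrink. Then let $M\to\infty$ and $\eta\to0$ along a subsequence on which the table $g$ converges.

The observations fall near distinct selected points with probability tending to one, and the selected points become dense on the probability scale. Fatou's lemma therefore gives

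$$EL_g\le r^*\quad\text{for every }p.\tag{4}$$

Here $L_g$ is the loss of the rule $g$ under a continuous distribution with cell masses $p$, the supremum being taken over cells of positive mass. The rule $g$ is nondecreasing in $t$ and differs from $d_c$ for at least one type. We show that this is impossible.

*One cell.* Put all the mass in one cell. By (4) and the uniqueness of $c$, the rule $g$ agrees with $d_c$ when the sample and $t$ lie in the same cell.

*Two cells.* If the whole sample lies in one of the two cells, that cell alone gives $L_g\ge L_c$. The only term of (1) that it can miss is one of the two equal constants $c_0$ and $1-c_n$. When $n=2$, (4) therefore implies that $g$ is at least as good as $d_c$ conditionally on the observations lying in different cells. By (2), $g$ agrees with $d_c$ on such samples. Thus $L_g\ge L_c$ always, and (4) forces equality almost surely, for every $p$.

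This equality determines the level $g'$ on an unoccupied cell. Suppose the cell lies to the left of the sample. Letting its mass tend to 1 gives $1-g'\le1-c_0$. If its mass is small, then $L_c=c_0$ with positive probability, which gives $g'\le c_0$. A cell to the right is treated symmetrically. This completes the case $n=1$.

*Three cells, $n=2$.* Only the level on the unoccupied cell, when the other two are both occupied, remains to be determined. Again $L_g\ge L_c$ always, so equality holds almost surely. If the unoccupied cell is in the middle, monotonicity gives $g'=1/2$. Otherwise the preceding argument applies, with the two occupied cells given equal masses. So $g=d_c$ for every type, a contradiction. ∎

### Proof of Theorem 2

In this proof $C,C_0,C_1,C_2$ and $\delta$ denote positive absolute constants; $C$ and $\delta$ may change from line to line. In particular, they do not depend on the integers $m,B,A$, which will be chosen in that order.

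Let $\beta$ be the list consisting of 30 copies of $-2$, $A$ copies of $-1$, and $B$ copies of each of $1,\dots,m$. Write $|\beta|$ for its length, and take $\mathcal Z=\{-2,-1,0,1,\dots,m\}$.

**Step 1. Reduction to a problem not involving $n$.**

For a finite measure $\Lambda$ on $\mathbb R\setminus\{0\}$, with total mass $|\Lambda|$, write

$$\Lambda(t)=\Lambda(-\infty,t]\quad(t<0),\qquad \Lambda(t)=\Lambda(t,\infty)\quad(t\ge0).$$

For $y\in(\mathbb R\setminus\{0\})^k$, let $N=N_y$ be the same function formed from the counting measure of $\beta$ and $y$. If the nonzero observations are $\beta$ and $y$, and $\Lambda=nF$ off zero, then $n\|\hat F-F\|=\|N-\Lambda\|$.

A *move* of order $k$ consists of a bounded weight $w(y)\ge0$ and a replacement $N'_y$ for $N_y$, both measurable in $y$. The replacements are uniformly bounded, nonnegative, right-continuous step functions, with jumps only at 0 and at points of $\beta$ and $y$. The *gain* of the move is

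$$G(\Lambda)=\int w(y)\{\|N_y-\Lambda\|-\|N'_y-\Lambda\|\}\,\Lambda^k(dy).$$

Let $\mathcal C$ be the cone of finite sums of gains. To *raise* or *lower* on a set will mean to change $N$ there by $+1$ or $-1$.

Put $\kappa=|\beta|+k$. Raising everywhere with $w=1$ has a gain $G_k^*$ with $|G_k^*|\le|\Lambda|^k$. Moreover $G_k^*=|\Lambda|^k$ when $|\Lambda|\ge4\kappa+4$, since then $\sup(\Lambda-N)\ge\sup(N-\Lambda)+2$.

**Lemma 1.** *If some $G\in\mathcal C$ satisfies $G\ge1$ for all $\Lambda$, then Theorem 2 holds.*

*Proof.* Let $k^*$ exceed the orders of the moves in $G$. Add a small multiple of $G^*_{k^*}$, so that the sum is still at least $1/2$ everywhere. Write it as $\sum_kG_k$, grouped by order.

Consider samples that begin with $\beta$, continue with $k$ nonzero values $y$, and end in zeros. For each move of order $k$, mix $\hat F$ with the estimate corresponding to $N'_y$, giving the latter weight $\epsilon n^kw(y)$. On all other samples use $\hat F$. For $n$ large and $\epsilon=\epsilon(n)$ small, the result is nondecreasing with values in $[0,1]$.

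Let $p_0=F\{0\}$. If $p_0=0$, the risk is unchanged. Otherwise convexity shows that it falls by at least

$$\frac\epsilon n\Big(\prod_iF\{\beta_i\}\Big)p_0^{\,n-|\beta|}\sum_kp_0^{-k}G_k(\Lambda).$$

When $|\Lambda|$ exceeds a constant independent of $n$, the term of order $k^*$ dominates and the sum is positive. Below that constant, $p_0=1-|\Lambda|/n\to1$ uniformly, so the sum is positive for large $n$. ∎

Assume from now on that no such $G$ exists. We shall derive a contradiction.

**Step 2. A limiting prior.**

This step is a version of the separation argument of Stein [11]. On functions of $\Lambda$ bounded by a polynomial in $|\Lambda|$, define

$$p(f)=\inf\{a:\ f\le a+G\text{ for some }G\in\mathcal C\}.$$

The gains $G_k^*$ make $p(f)<\infty$, and our assumption gives $p(0)=0$. So $p$ is finite and sublinear. The Hahn–Banach theorem yields a linear functional $\Pi\le p$. It is positive, $\Pi1=1$, and $\Pi G\le0$ for all $G\in\mathcal C$.

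Extend $\Pi$ to nonnegative functions that are bounded on each set $\{|\Lambda|\le u\}$ by

$$\Pi f=\sup_u\Pi[f1\{|\Lambda|\le u\}].$$

This agrees with the original definition, because $\Pi[f1\{|\Lambda|>u\}]\le\Pi[f|\Lambda|]/u$. A nonnegative series that converges uniformly on these sets can be integrated term by term. Consequently, $\Pi G\le0$ also holds for such a convergent series of gains, provided the terms are bounded below by $-h_j$, where $h_j\ge0$, $\sum h_j$ converges in the same sense, and $\Pi\sum h_j<\infty$.

Write $\lambda,\mu,\xi,\rho$ for the masses that $\Lambda$ gives to $(-\infty,-1)$, $\{-1\}$, $(-1,0)$ and $(0,\infty)$. Put $\gamma=\lambda+\rho$ and $g=\gamma+\xi$.

Call $(-\infty,-1)$, $[-1,0)$ and $[0,\infty)$ the left, middle and right regions. The left and right regions together form the *outer* region. Let $D_L,S,D_R$ be the suprema of $|N-\Lambda|$ over the three regions, and let $D=\max(D_L,D_R)$. The loss is $\max(D,S)$.

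Put $T=N(-1)-\Lambda(-1)$. If $y$ has no point in $(-1,0)$, then

$$S=\max(T,\xi-T).$$

If $y$ has exactly one point $z\in(-1,0)$, to *spread* means to lower on $[-1,z)$ and raise everywhere else. Call $z$ *interior* if $\Lambda(-1,z]\ge3$ and $\Lambda[z,0)\ge3$. The points that are not interior have $\Lambda$-measure at most 6. For interior $z$ we have $S=\max(T,\xi-T-1)$, and spreading reduces $S$ by exactly 1.

Let $J$ be a Poisson variable with mean $\mu$. The Berry–Esseen and Chebyshev inequalities show that each of $2P(J\le\mu+u)-1$ and $2P(J\ge\mu-u)-1$ is

$$\begin{aligned}&\ge\delta\min\{1,\,u(1+\mu)^{-1/2}\}&&\text{if }u\ge C_1,\\ &\ge-C(1+|u|)(1+\mu)^{-1/2}&&\text{for every real }u.\end{aligned}\tag{5}$$

**Step 3. Growth of the prior in $\mu$.**

For $u\ge1$ define

$$H_k(u)=\Pi\big[g^ke^\mu(1+\mu)^{-1/2}1\{1+\mu\le u\}\big].$$

**Lemma 2.** *Suppose $A$ is a sufficiently large multiple of $b=30+mB$. Then $H_0$ is unbounded and grows at most polynomially. Moreover, with $\kappa=|\beta|+k$,*

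$$H_k(u)\le(C\kappa)^{k+1}H_0(10\kappa u).\tag{6}$$

*Proof.* Let $y$ consist of $k$ points outside $\{-1,0\}$ followed by $j$ points at $-1$. Use the weight $1/j!$ and raise everywhere. With $z=j-\mu$,

$$\sup(N-\Lambda)\le\kappa+z_+,\qquad \sup(\Lambda-N)\ge\max(\lambda+\xi-z,\rho)-\kappa .$$

The loss therefore falls by 1 whenever $z\le t:=g/4-3(\kappa+1)$, and it never rises by more than 1. Summing over $j\le K$ gives a gain of at least

$$g^ke^\mu\min\{P(J\le K),\ 2P(J\le\mu+t)-1\}.\tag{7}$$

If $\mu+t\ge K$, the gain is $g^ke^\mu P(J\le K)$.

Take $k=0$ and $K=\lfloor u-3\kappa-4\rfloor$, with $u$ large. The gain is nonnegative when $1+\mu>u$, and is at least a constant times $e^\mu$ when $u<1+\mu\le u+\sqrt u$. For $1+\mu\le u$, apply (5) to (7). We obtain

$$H_0(u+\sqrt u)\le(1+C_\beta u^{-1/2})H_0(u),$$

where $C_\beta$ depends only on $\beta$. Iteration gives polynomial growth.

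Next take any $k$ and $K=\lceil2u\rceil$. If $g\ge16(\kappa+C_1)$, then (7) is nonnegative, and it is at least $\delta g^ke^\mu(1+\mu)^{-1/2}$ when $1+\mu\le u$. For smaller $g$, the gain is nonnegative when $1+\mu>10\kappa u$, and is always at least $-(C\kappa)^{k+1}e^\mu(1+\mu)^{-1/2}$. Applying $\Pi$ proves (6).

It remains to show that $H_0$ is unbounded. We use two families of moves, neither of which adds points to the outer region. Both raise the outer region, so the new outer deviation is at most $\max(D-1,b+1)$. Put

$$h(\mu)=\sum_{j\ge0}\frac{\mu^j}{(j+1)!},\qquad V(\mu)=\frac{h(\mu)}{\sqrt{A^2+\mu}}.$$

In the first family, $y$ consists of $j$ points at $-1$, the weight is $1/(j+1)!$, and the middle region is lowered. Let $Z=A+j-\mu$. Since $D\ge\lambda-30$, we have $T\ge Z-D$. If $Z\ge\xi+2b+4$, then $\max(D,T)\ge b+2$ and $\xi-T+1\le D-1$, so the loss falls by at least 1.

Under the normalized weights, $j+1$ has the law of $J$ conditioned to be positive, and so is stochastically larger than $J$. By (5), the total gain is at least $\delta AV$ if $\xi\le A/2$, and at least $-C\xi V$ otherwise.

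In the second family, $y$ also contains one point of $(-1,0)$, the weight is $M/\{(j+1)!\sqrt{A^2+j}\}$, and we spread. If that point is interior and $\xi\ge2b+5$, then $S\ge b+2$ and the loss falls by at least 1. Hence the reduction in loss, integrated over that point, is at least $\xi-5b$ for every $\xi$ and $j$. The sum over $j$ of $\mu^j$ times the weight lies between $\delta MV$ and $CMV$.

Choose $M$ to be a large absolute constant, and then $A/b$ large. The two families together have gain at least $V(\mu)$, which is bounded away from zero. The negative parts of their terms sum to at most a constant times $h(\mu)$. By Step 2 this is impossible unless $\Pi h=\infty$. Since $h(\mu)\le Ce^\mu/(1+\mu)$, the function $H_0$ is unbounded. ∎

**Step 4. Passage to large $\mu$.**

By Lemma 2, there is a least integer $\theta\ge1$ such that $\Pi[e^\mu(1+\mu)^{-\theta-1/2}]<\infty$. For integers $L\ge1$ put

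$$v_L(x)=x^{1-\theta}\min(1,L/x)^2,\qquad W_L=e^\mu(1+\mu)^{-1/2}v_L(1+\mu),$$

and let $\mathcal E_Lf=\Pi[W_Lf]/\Pi W_L$. Working at a critical exponent in this way is a device familiar from Patterson [10]. We have $\Pi W_L<\infty$ and $\Pi W_L\to\infty$. Hence $\mathcal E_L1\{\mu\le u\}\to0$ for every $u$.

Apply (6) at $u=2^{i+1}$, multiply by $v_L(2^i)-v_L(2^{i+1})$, and sum over $i\ge0$. Since $v_L(x/a)\le a^{\theta+1}v_L(x)$ for $1\le a\le x$, this gives

$$\mathcal E_Lg^k\le(20\kappa)^{\theta+1}(C\kappa)^{k+1}.$$

The same argument with $x^{-\theta}$ in place of $v_L(x)$ shows that

$$\Pi[g^ke^\mu v_L(1+\mu)]<\infty .\tag{8}$$

Because $\kappa^k\le e^{|\beta|}k^k$, there is an absolute constant $s\in(0,1/2]$ such that $\sup_L\mathcal E_Le^{4sg}<\infty$. Let $\mathcal E$ be the limit of $\mathcal E_L$ along a free ultrafilter. It is a positive normalized linear functional on functions bounded by a multiple of $e^{4sg}$. In particular, the Markov and Jensen inequalities hold for it.

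Let $r(t)$ be the number of integers $i$ with $\max(i-\lambda-\mu,\ \xi-i+\lambda+\mu)<t$, and put $\Psi(x)=\int_0^xr(t)\,dt$. Then $|r(t)-(2t-\xi)_+|\le1$, so

$$\{x-(\xi+1)/2\}_+^2\le\Psi(x)\le x^2+x .\tag{9}$$

For a bounded weight $w$ on $k$-tuples in the outer region, write $\langle f\rangle=\mathcal E\int wf\,d\Lambda^k$. Let $\ell$ be the number of points of $\beta$ and $y$ in the left region.

**Lemma 3.** *For every such weight:*

*(a) $\langle\xi\rangle\le12\langle1\rangle$.*

*(b) $|\langle A+\ell-\lambda-\xi/2-\theta\rangle|\le C_0\langle1\rangle$.*

*(c) If a move changes $N$ only on the outer region, turning $D$ into $D'$, then $\langle\Psi(D)-\Psi(D')\rangle\le0$.*

*Proof.* Append $j$ points at $-1$, multiply the weight by $v_L(1+j)/j!$, and sum over $j$. By (8), the resulting gains $G$ satisfy $\mathcal E_L[G/W_L]\le0$.

We use three elementary bounds, with constants depending only on $\theta$. Writing $\omega(j)=v_L(1+j)/v_L(1+\mu)$, they are

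$$\sup_j\omega(j)P(J=j)=O((1+\mu)^{-1/2}),\qquad E|\omega(J)-1|=O((1+\mu)^{-1/2}),$$

and $E[\omega(J)(1+J)^{-1/2}]=O((1+\mu)^{-1/2})$. Together with the Berry–Esseen inequality, they bound each ratio $G/W_L$ below by a fixed polynomial in $g$, in absolute value. In view of the moment bounds, it suffices to evaluate these ratios as $\mu\to\infty$ with $g$ bounded, uniformly in $L$ and $y$.

For (a), also append one point $z\in(-1,0)$, multiply the weight by $(1+j)^{-1/2}$, and spread. With probability tending to one, $|T|$ is so large that the loss is $S$ both before and after the move. The reduction integrated over $z$ is then at least $\xi-12$.

For (c), the reduction in loss is $\int_{D'}^D1\{S<t\}\,dt$. When $j-\mu$ is bounded, $\sqrt\mu\,\omega(j)P(J=j)\to(2\pi)^{-1/2}$. The normalized reduction is therefore $(2\pi)^{-1/2}\{\Psi(D)-\Psi(D')\}+o(1)$.

For (b), lower the middle region. Put $a=A+\ell-\lambda-\xi/2$. The reduction in loss is

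$$\sigma(j)=\int_{-1}^0\operatorname{sgn}(j-\mu+a+u)\,1\{|j-\mu+a+u|>(D-\xi/2)_+\}\,du .$$

By Berry–Esseen, $\sqrt\mu\,E\sigma(J)$ is within $C+o(1)$ of $a\sqrt{2/\pi}$.

Next, $\log\omega(j)=-\theta_j\log\{(1+j)/(1+\mu)\}$, where $|\theta_j-\theta|\le1$. Also $\sigma(j)=\operatorname{sgn}(j-\mu)$ outside a bounded window around $\mu$, and $E|J-\mu|\sim\sqrt{2\mu/\pi}$. Hence $\sqrt\mu\,E[\{\omega(J)-1\}\sigma(J)]$ is within $1+o(1)$ of $-\theta\sqrt{2/\pi}$.

This proves one side of (b). Raising the middle region reduces the loss by $-\sigma(j+1)$, which proves the other. ∎

**Step 5. The contradiction.**

Let $y$ consist of $k$ independent points from the normalized restriction of $\Lambda$ to the left region, together with an independent Poisson process $\eta$ of intensity $s\Lambda$ on the outer region. With $E$ denoting expectation over these points, define

$$Q_kf=\mathcal E[\lambda^ke^{s\gamma}Ef],\qquad q_k=Q_k1 .$$

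Define $Q_k^R$ in the same way, but with $\eta$ restricted to the right region and $e^{s\rho}$ in place of $e^{s\gamma}$.

Each of these is a sum over $l$ of functionals $\langle\cdot\rangle$, the weight for $l$ Poisson points being $s^l/l!$. The exponential moment of $g$ controls the tails of the sums. So Lemma 3 holds for $Q_k$ and $Q_k^R$.

*(i) The numbers $q_k$ grow factorially.* Lemma 3(b) with no added points gives $A+30-\theta\ge-C_0$. Under $Q_k$ we have $E\ell=30+k+s\lambda$, and $Q_k\lambda=q_{k+1}$. Parts (a) and (b) therefore give

$$q_{k+1}\ge(k-2C_0-6)q_k .$$

With $k_0=\lceil2C_0+7\rceil$, it follows that

$$q_k\ge(k-k_0)!\,q_{k_0}\qquad(k\ge k_0).\tag{10}$$

*(ii) The outer deviation is moderate.* Suppose $q_k>0$ and write $\bar Q_k=Q_k/q_k$. On the outer region, replace $N$ by $s^{-1}$ times the counting function of $\eta$. Doob's inequality gives $ED'^2\le4\gamma/s$. By Lemma 3(a), Lemma 3(c) and (9),

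$$\bar Q_kD\le7+(1+8\bar Q_k\gamma/s)^{1/2}.$$

By Jensen's inequality, $ED$ is at least each of

$$|30+k-(1-s)\lambda|,\qquad |mB-(1-s)\rho|,\qquad \tfrac12\max_{1\le i\le m}|B-(1-s)\Lambda\{i\}|.\tag{11}$$

The first two bounds give $\gamma\le2(30+k+mB+2ED)$. Hence

$$\bar Q_kD\le C_2\sqrt{k+mB}.\tag{12}$$

We now fix $B=\lceil64C_2^2/s^2\rceil m$.

*(iii) The left mass is not identically zero.* Note that $q_0\ge1$. By (12) and Lemma 3(a), the set

$$\Gamma=\{\Lambda:\ ED\le4C_2\sqrt{mB},\ \xi\le48\}$$

has $\bar Q_0$-measure at least $1/2$. By (11), $\gamma$ is bounded on $\Gamma$, so $\mathcal E1_\Gamma>0$. By (11) and the choice of $B$, also $\Lambda\{i\}\ge B$ on $\Gamma$ for $1\le i\le m$.

Thus, for $\Lambda\in\Gamma$, subtracting $B\sum_{i=1}^m\delta_i$ from the restriction of $\Lambda$ to the right region leaves a positive measure $\Lambda'$. Represent a Poisson process of intensity $s\Lambda'$ on the quantile scale, starting from the right. Require one point in each complete unit interval and no other points of $\eta$ in the right region. This event has probability at least $(s/e)^\rho$ and implies $D_R\le1$.

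Apply Lemma 3(c) to $Q_0^R$, lowering on $[-2,-1)$. If $\lambda\le1$, then $D_L\in[29,30]$ and the move reduces $D_L$ by 1. So $\Psi(D)-\Psi(D')\ge0$, and this difference is at least 1 when also $D_R\le1$ and $\xi\le48$. If $\lambda>1$, the difference is at least $-C\lambda$.

If $q_1$ were zero, then $\mathcal E1\{\lambda>1\}=0$ and the negative contribution would vanish. The positive contribution from $\Gamma$ would then contradict Lemma 3(c). So $q_1>0$, and Jensen's inequality gives $q_k>0$ for all $k$.

*(iv) Raising the left region is profitable.* Apply Lemma 3(c) to $Q_{k_0}^R$, raising on the whole left region. That region contains $x=30+k_0$ points, and $x$ is an absolute constant.

If $\lambda\ge2x+2$, the move reduces $D_L$ by 1 and does no harm. Otherwise $\Psi(D')-\Psi(D)\le C$, and this difference is positive only if $D_R<2x+3$. The latter event requires

$$|B+\eta\{i\}-\Lambda\{i\}|<4x+6\qquad(1\le i\le m).$$

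For large $m$, this is impossible unless every $\Lambda\{i\}$ is at least $B/2$. In that case the $\eta\{i\}$ are independent Poisson variables with means at least $sB/2$, so the event has probability at most $(C/\sqrt B)^m$. The total negative contribution is therefore at most

$$C\,(C/\sqrt B)^m\,q_{k_0}.\tag{13}$$

For the positive contribution, take $k=\lceil120C_2\sqrt{mB}\rceil$. For large $m$, (12) gives $\bar Q_kD\le k/60$. Together with Lemma 3(a), this shows that the event

$$ED\le k/10,\qquad D_R\le k/10,\qquad \xi\le k/10$$

has $\bar Q_k$-measure at least $1/2$. Here $ED$ is computed under the configuration defining $Q_k$. The event depends only on $\Lambda$ and on the right-hand part of $\eta$, and by (11) it implies $0.9k\le\lambda\le3k$.

On this event, the configuration defining $Q_{k_0}^R$ has $D_L\ge0.9k-x$, so $\Psi(D)-\Psi(D')\ge1$. Moreover,

$$\lambda^{k_0}e^{s\rho}\ge(3k)^{-(k-k_0)}e^{-3k}\,\lambda^ke^{s\gamma}.$$

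By (10), for large $m$ the positive contribution is at least

$$\tfrac12(3k)^{-(k-k_0)}e^{-3k}(k-k_0)!\,q_{k_0}\ \ge\ e^{-6k}q_{k_0}.\tag{14}$$

Both $B$ and $k$ lie between absolute constant multiples of $m$. So (14) is at least $e^{-Cm}q_{k_0}$, whereas (13) is at most $e^{Cm-\frac12m\log m}q_{k_0}$. Since $q_{k_0}>0$, this contradicts Lemma 3(c) when $m$ is a sufficiently large absolute constant.

With this $m$, and the corresponding $B$ and $A$, the hypothesis of Lemma 1 must therefore hold. ∎
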